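\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}

\title[A short proof of the CLT bound for centered balls]{A short proof of the effective-rank bound in the central limit theorem for centered Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

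\begin{document}

\begin{abstract}
We give a short, self-contained proof of a Gaussian approximation theorem of Naumov, Samsonov, Spokoiny and Ulyanov. Let $S_n$ be a sum of $n$ independent mean zero vectors in $\R^p$ with total covariance $\Sigma$, let $G\sim N(0,\Sigma)$, and put $r=\tr\Sigma/\|\Sigma\|$ and $v=\tr(\Sigma^2)/\|\Sigma\|^2$. If the covariances are balanced, the projections have bounded kurtosis, $r\le C_\Sigma v$ and $v\ge6$, the theorem states that
\[
 \sup_{z\ge0}\bigl|\Pp\{\|S_n\|^2\le z\}-\Pp\{\|G\|^2\le z\}\bigr|\le C\,\frac rn .
\]
At low frequencies we use one interpolation, differentiated twice. At high frequencies we use a pigeonhole count of lattice points and an induction on scales, which replace the theorem from homogeneous dynamics quoted in the original proof. A brief additional argument lowers the condition $v\ge6$ to $v\ge v_0$ for any fixed $v_0>4$. This answers the question left open for $v\ge5$, and the threshold four is optimal.
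\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a sum $S_n=X_1+\dots+X_n$ of independent mean zero random vectors in $\R^p$. Write $\Sigma$ for its covariance and let $G\sim N(0,\Sigma)$. The error of Gaussian approximation on the class $\mathcal B_0$ of Euclidean balls centered at the origin is
\[
 \Delta_n(\mathcal B_0)=\sup_{z\ge0}\bigl|\Pp\{\|S_n\|^2\le z\}-\Pp\{\|G\|^2\le z\}\bigr|.
\]
Since these balls are symmetric, the Edgeworth term of order $n^{-1/2}$ vanishes and an error of order $n^{-1}$ becomes possible. The summands may have lattice distributions, however, so a proof of this rate has to solve a lattice point problem.

For identically distributed summands in fixed dimension, Esseen~\cite{Esseen} obtained the rate $n^{-p/(p+1)}$. Bentkus and G\"otze~\cite{BG} reached $n^{-1}$ for $p\ge9$ by means of a multiplicative inequality for characteristic functions. G\"otze~\cite{G04} solved the lattice point problem for ellipsoids in dimension $p\ge5$, and G\"otze and Zaitsev~\cite{GZ} proved the rate $n^{-1}$ in the same range. Their proof rests on a mean value estimate over $\mathrm{SL}_2(\R)$-orbits of lattices due to G\"otze and Margulis, published in Buterus et al.~\cite{BGHM}.

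A second line of work lets the dimension grow. Fang and Koike~\cite{FK} showed that, for isotropic sums, $p=o(n)$ is the right condition for convergence on centered balls. Zhilova~\cite{Zh} obtained sharp bounds of order $n^{-1/2}$ over all ellipsoids. Naumov et al.~\cite{NSSU} combined the rate $n^{-1}$ with the optimal dependence on the effective rank $r=\tr\Sigma/\|\Sigma\|$. For summands that need not be identically distributed they proved
\begin{equation}\label{eq:intro}
 \Delta_n(\mathcal B_0)\le Cr/n .
\end{equation}
We know of no other proof of this bound. The argument in \cite{NSSU} uses several successive replacement schemes, an intermediate array with three matching moments, a separate eighth-order analysis near the spectral endpoint, and \cite[Theorem~5.12]{BGHM}.

\subsection*{Contributions}
We prove \eqref{eq:intro} under exactly the assumptions of \cite{NSSU}, using none of its lemmas and no result on lattice orbits. There are three simplifications.
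\begin{enumerate}
\item A truncation that preserves means and covariances, followed by one application of Taylor's formula along an interpolation, gives the whole low-frequency comparison. The endpoint needs no separate expansion.
\item One reduction to a lattice count bounds the characteristic function at both low and high frequencies, with no exceptional events or error terms.
\item The mean value estimate for this count is proved directly, in about a page, from the pigeonhole principle.
\end{enumerate}
The method also settles the open question of \cite[Section~3]{NSSU}; see Proposition~\ref{prop:four}.

\section{Main result}\label{sec:main}

Put $\Sigma_i=\Var(X_i)$ and assume $\Sigma=\sum_i\Sigma_i\ne0$. Let $s_1\ge\dots\ge s_p\ge0$ be the eigenvalues of $\Sigma$, and set
\[
 r=\frac{\tr\Sigma}{\|\Sigma\|},\qquad v=\frac{\tr(\Sigma^2)}{\|\Sigma\|^2}\le r .
\]
The assumptions involve three constants $C_1,K_4,C_\Sigma\ge1$.

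\begin{assumption}\label{A1}
For all $i$, $\;n\|\Sigma_i\|\le C_1\|\Sigma\|$ and $n\tr\Sigma_i\le C_1\tr\Sigma$.
\end{assumption}
\begin{assumption}\label{A2}
For all $i$ and all $u\in\R^p$, $\;\E(u^\top X_i)^4\le K_4(u^\top\Sigma_iu)^2$.
\end{assumption}
\begin{assumption}\label{A3}
(i) $r\le C_\Sigma v$; \quad (ii) $v\ge6$.
\end{assumption}

\begin{theorem}[Naumov et al.~{\cite[Theorem~2.1]{NSSU}}]\label{thm:main}
If \textup{(\ref{A1})--(\ref{A3})} hold, then
\[
 \Delta_n(\mathcal B_0)\le C\,\frac rn,
\]
where $C$ depends only on $C_1,K_4,C_\Sigma$.
\end{theorem}

\section{Discussion}\label{sec:discussion}

It is asked in \cite{NSSU} whether (\ref{A3})(ii) can be weakened to $v\ge5$. More is true.

\begin{proposition}\label{prop:four}
Fix $v_0>4$. Theorem~\ref{thm:main} remains valid with \textup{(\ref{A3})(ii)} replaced by $v\ge v_0$, with a constant that also depends on $v_0$.
\end{proposition}

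The value $v_0=4$ is excluded by the Rademacher example of \cite[Proposition~3.2]{NSSU}. The proof is in Section~\ref{sec:four}, which is not needed for Theorem~\ref{thm:main}.

Several ideas below come from earlier work. Symmetrization of a quadratic phase is Weyl's differencing, in the probabilistic form of G\"otze~\cite{G79}. The passage to a bilinear form in few variables and then to a theta series follows the strategy of \cite{BG,GZ}. From \cite{NSSU} we take the random cross frames, the random partition of the indices, and the use of a block that does not appear in a given monomial. Our second-order formula is of the type introduced by Bergstr\"om~\cite{Berg}. Interpolations that combine Bernoulli thinning with a Gaussian component appear in Aronow and Lopatto~\cite{AL} and Chernozhukov et al.~\cite{CCKK}. Liu et al.~\cite{Liu} also match two moments conditionally on an event, for a different purpose.

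The statement of Lemma~\ref{lem:mean} is essentially a counting version of a case of \cite[Theorem~5.12]{BGHM}. Its proof is, as far as we know, new. It starts from a multiscale form of the multiplicative inequality of \cite{BG}. The quadratic penalty in its last step is modeled on the concave weights of Eskin, Margulis and Mozes~\cite{EMM} and Benoist and Quint~\cite{BQ}.

Besides Poisson summation and elementary inequalities, the proof of Theorem~\ref{thm:main} quotes two classical facts. The first is Esseen's inequality~\cite{Esseen}. If the distribution functions $F,\widetilde F$ have characteristic functions $f,\tilde f$ and $\widetilde F'\le m$, then
\begin{equation}\label{eq:esseen}
 \sup|F-\widetilde F|\le C\int_0^U|f(t)-\tilde f(t)|\,\frac{dt}t+\frac{Cm}U,\qquad U>0 .
\end{equation}
The second is Rosenthal's inequality~\cite{Pin}. For independent centered $\xi_i$ in a Euclidean space and $k\ge2$,
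\begin{equation}\label{eq:rosenthal}
 \E\Bigl\|\sum\xi_i\Bigr\|^k\le C_k\Bigl\{\Bigl(\sum\E\|\xi_i\|^2\Bigr)^{k/2}+\sum\E\|\xi_i\|^k\Bigr\},
\end{equation}
where $C_k$ depends only on $k$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Rescale so that $\|\Sigma\|=1$. The letters $c,C$ denote positive constants depending only on $C_1,K_4,C_\Sigma$. Since $\Delta_n(\mathcal B_0)\le1$, we may assume $n\ge N_0r$ for a large constant $N_0$. Let $d=10$ if $v\ge10$, and $d=6$ otherwise. The appendices use (\ref{A3})(ii) only through
\begin{equation}\label{eq:d}
 5\le d\le10,\qquad v-(d-1)\ge cv .
\end{equation}
Write $\Phi_t(x)=e^{\ii t\|x\|^2/2}$, $\mathfrak f(t)=\E\Phi_t(S_n)$ and $\widetilde{\mathfrak f}(t)=\E\Phi_t(G)$, and put
\begin{gather*}
 \tau=\sqrt{n/v},\qquad U=n/\sqrt v,\qquad H(t)=(1+t\sqrt v)^{-d/2},\\
 \mathcal L(t)=\sum_j\log(1+t^2s_j^2),\qquad
 \Gamma(t)=1+\mathcal L(t)+\frac{rt^{3/2}}{\sqrt n}+\frac{r^2t^2}n .
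\end{gather*}

Call independent centered vectors $V_1,\dots,V_n$ \emph{admissible} if $\Var(V_i)=\Sigma_i$ and (\ref{A2}) holds for them with the constant $K=4K_4$. The original array and its Gaussian counterpart are admissible. By Minkowski's inequality, an admissible array satisfies $\E(V_i^\top MV_i)^2\le K\{\tr(M\Sigma_i)\}^2$ for every $M\succeq0$. In particular,
\begin{equation}\label{eq:fourth}
 \E\|V_i\|^4\le KC_1^2r^2/n^2 .
\end{equation}

\subsection*{The two main estimates}
The first is proved in Appendices~\ref{app:frames} and~\ref{app:arith}. The second is deduced from it in Appendix~\ref{app:comparison}.

\begin{proposition}\label{prop:blocks}
The indices can be divided into nine blocks, depending only on the $\Sigma_i$, with the following property. For each block $\mathcal I$ and each admissible array, the function
\[
 \psi(t)=\sup_{z\in\R^p}\Bigl|\E\Phi_t\Bigl(z+\sum_{i\in\mathcal I}V_i\Bigr)\Bigr|
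\]
satisfies
\[
 \psi(t)\le CH(t)\quad(0\le t\le\tau),\qquad \int_\tau^U\psi(t)\,\frac{dt}t\le\frac Cn .
\]
\end{proposition}

\begin{proposition}\label{prop:comparison}
For $0<t\le\tau$,
\[
 |\mathfrak f(t)-\widetilde{\mathfrak f}(t)|\le C\,\frac{r^2t^2}n\,H(t)\,\Gamma(t).
\]
\end{proposition}

\subsection{Truncation with unchanged covariances}

The truncation level depends on the frequency.

\begin{lemma}\label{lem:truncation}
Let $0<t\le\tau$. There is an admissible array $(Y_i)$, satisfying \textup{(\ref{A2})} with the constant $3K_4$, such that $\|Y_i\|\le2/\sqrt t$ and
\[
 \Bigl|\mathfrak f(t)-\E\Phi_t\Bigl(\sum_iY_i\Bigr)\Bigr|\le C\,\frac{r^2t^2}n\,H(t).
\]
\end{lemma}

\begin{proof}
Put $q=KC_1^2r^2t^2/n^2$. Then $q\le Cr/n\le1$, and \eqref{eq:fourth} gives $\Pp\{t\|X_i\|^2>1\}\le q$. Using independent randomization for each $i$, enlarge this event to an event $E_i$ of probability exactly $q$. By Cauchy--Schwarz and \eqref{eq:fourth}, $\E[\|X_i\|^2\mid E_i]\le1/t$.

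Let $\mu$ and $\sum_l\lambda_le_le_l^\top$ be the mean and covariance of $X_i$ given $E_i$, with $(e_l)$ orthonormal. Set $Y_i=X_i$ outside $E_i$, and $Y_i=\mu+\sum_l\epsilon_l\sqrt{\lambda_l}\,e_l$ on $E_i$, where the $\epsilon_l$ are fresh Rademacher signs. The first two moments are unchanged and $\|Y_i\|\le2/\sqrt t$. Expanding the fourth power gives
\[
 \E[(u^\top Y_i)^4\mid E_i]\le3\bigl(\E[(u^\top X_i)^2\mid E_i]\bigr)^2\le3\,\E[(u^\top X_i)^4\mid E_i],
\]
which proves the moment bound.

Now replace the $X_i$ by the $Y_i$ one at a time. All intermediate arrays are admissible. The $i$th step changes the summand only on $E_i$. By Proposition~\ref{prop:blocks}, applied to a block not containing $i$, this step costs at most $CqH(t)$.
\end{proof}

\subsection{Smoothing and integration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Bernoulli's inequality,
\[
 |\widetilde{\mathfrak f}(t)|=\prod_j(1+t^2s_j^2)^{-1/4}\le(1+t^2)^{-v/4}\le(1+vt^2/4)^{-1}.
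\]
Hence the density of $\|G\|^2/2$ is at most $C/\sqrt v$, and the last term of \eqref{eq:esseen} is at most $C/n$. Proposition~\ref{prop:blocks} bounds the integrals of $|\mathfrak f(t)|/t$ and $|\widetilde{\mathfrak f}(t)|/t$ over $[\tau,U]$ by $C/n$. Therefore
\begin{equation}\label{eq:smoothed}
 \Delta_n(\mathcal B_0)\le\frac Cn+C\int_0^\tau|\mathfrak f(t)-\widetilde{\mathfrak f}(t)|\,\frac{dt}t
 \le\frac Cn+\frac{Cr^2}n\int_0^\tau tH(t)\Gamma(t)\,dt .
\end{equation}
As $r\le C_\Sigma v$, it suffices to bound the last integral by $C/v$.

Suppose that $v\ge10$. We have $\mathcal L(t)\le vt^2$. Since $1\le r\le n$, the last two terms of $\Gamma$ are at most $(rt^2)^{3/4}$ and $rt^2$. Thus $\Gamma(t)\le C(1+t\sqrt v)^2$, and the integral is at most $C\int_0^\infty t(1+t\sqrt v)^{-3}dt=C/(2v)$.

Suppose that $6\le v<10$. Then $r\le C$, $\tau\le\sqrt n$ and $tH(t)\le\min(1,t^{-2})$. Since $\int_0^\infty\mathcal L(t)t^{-2}dt=\pi r$, the integral is at most
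\[
 2+\pi r+C\int_0^{\sqrt n}\Bigl(\frac1{\sqrt{nt}}+\frac1n\Bigr)dt\le C. \qedhere
\]
\end{proof}

\section{Proof of the Proposition from Section~\ref{sec:discussion}}\label{sec:four}

This section uses the notation of the appendices and is best read after them. Constants may now depend on $v_0$.

\begin{proof}[Proof of Proposition~\ref{prop:four}]
We may assume $v_0\le v<6$, so that $r\le C$. Take $d=5$. Then \eqref{eq:d} holds, and with it Proposition~\ref{prop:blocks}, the bound \eqref{eq:refined} and the first inequality in \eqref{eq:smoothed}. The range $t\le1$ contributes $C/n$ to the integral there. So does $n^{2/5}\le t\le\tau$, where $|\mathfrak f|+|\widetilde{\mathfrak f}|\le Ct^{-5/2}$. For the remaining $t$ we claim that the quantity $\Psi$ in \eqref{eq:refined} satisfies
\begin{equation}\label{eq:extra}
 \Psi(t)\le Ce^{-c\mathcal L(t)}+Cn^{-10}.
\end{equation}
Granting this, $\mathcal L(t)\le rt\le Cn$ gives $\mathcal L\,\Psi^{1/10}\le C$. Also $\Psi\le CH\le Ct^{-5/2}$, and the other terms of $\Gamma$ are at most $Ct^{1/4}$. Hence $H+\Psi\Gamma\le Ct^{-9/4}$, and \eqref{eq:refined} shows that this range contributes $C/n$ as well.

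To prove \eqref{eq:extra} we use Gaussian randomization, as in \cite[Appendix~A]{NSSU}. Take $V_i=\eta_iY_i+\sqrt\alpha\,G_i$ as in Appendix~\ref{app:comparison}, and a block with $W,W',Q,Q'$ as in Appendix~\ref{app:frames}. From $\cos y\le1-y^2/2+y^4/24$ and (\ref{A1}) we get $|\varphi_{V_i}(x)|^2\le e^{-x^\top\Sigma_ix/2}$ whenever $\|x\|^2\le cn$. Let $\gamma\sim N(0,Q/2)$. Since $\|Y_i\|\le2$ and $r\le C$, all moments of $\|\widetilde W'\|$ and $\|\gamma\|$ are bounded, by \eqref{eq:rosenthal}. As $n/t^2\ge n^{1/5}$, each of $t^2\|\widetilde W'\|^2$ and $t^2\|\gamma\|^2$ exceeds $cn$ with probability at most $Cn^{-20}$. Thus \eqref{eq:weyl} gives
\begin{align*}
 \psi(t)^2&\le\E e^{-t^2\widetilde W'^\top Q\widetilde W'/4}+Cn^{-20}
 =\E|\varphi_{W'}(t\gamma)|^2+Cn^{-20}\\
 &\le\E e^{-t^2\gamma^\top Q'\gamma/2}+Cn^{-20}
 =\prod_j(1+t^2\sigma_j^2/2)^{-1/2}+Cn^{-20},
\end{align*}
where $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of $Q^{1/2}Q'^{1/2}$.

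Compute matrix entries using an eigenbasis of $Q$ on the left and one of $Q'$ on the right. The inequality $|\sqrt{\lambda\mu}-\lambda|\le|\mu-\lambda|$ then gives $\|Q^{1/2}Q'^{1/2}-Q\|_{\HS}\le\|Q'-Q\|_{\HS}$. By Mirsky's inequality~\cite{Mir}, the $\ell^2$ distance between the ordered singular values of two matrices is at most their Hilbert--Schmidt distance. Together with \eqref{eq:partition} this yields $\sum_j(18\sigma_j-s_j)^2\le C/n\le C/t^2$. Since $\log(1+Cx+y)\le C\log(1+x)+y$ for $x,y\ge0$ and $C\ge1$, we conclude that
\[
 \mathcal L(t)\le C\sum_j\log(1+t^2\sigma_j^2/2)+C,
\]
and \eqref{eq:extra} follows.
\end{proof}

\appendix

\section{Comparison of characteristic functions}\label{app:comparison}

This appendix proves Proposition~\ref{prop:comparison}. Fix $0<t\le\tau$ and take $(Y_i)$ from Lemma~\ref{lem:truncation}. For $0\le\alpha\le1$, let $\eta_i$ be Bernoulli variables with mean $1-\alpha$ and let $G_i\sim N(0,\Sigma_i)$, all independent of each other and of $(Y_i)$. Realize $G$ as $\sum_iG_i$.

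The array $V_i=\eta_iY_i+\sqrt\alpha\,G_i$ is admissible: its covariances are $\Sigma_i$, and its kurtosis constant is at most $3K_4(1-\alpha)+6\alpha-3\alpha^2\le4K_4$. Let $\Psi=\Psi(t)$ be the supremum of the corresponding $\psi(t)$ over $\alpha$ and over the nine blocks. Then $\Psi\le CH(t)$. For a set $J$ of at most two indices, put
\[
 W_J=\sum_{i\notin J}\eta_iY_i+\sqrt\alpha\,G,\qquad F_J(x)=\E\Phi_t(x+W_J).
\]

For $\alpha>0$, let $\Pi$ be the projection onto the eigenspaces of $\Sigma$ with $\alpha t^2s_j^2\le1$. Let $R$ equal $(\alpha\Sigma)^{-1}$ on the other eigenspaces and zero on the range of $\Pi$. Define
\[
 M=t^2\Sigma\Pi+R+t^{3/2}n^{-1/2}I .
\]
Then $0\preceq R\preceq M$ and $\|M\|\le2t/\sqrt\alpha$. In the next lemma, derivatives along the range of $\Pi$ act on $\Phi_t$, and the remaining ones act on the Gaussian density.

\begin{lemma}\label{lem:derivatives}
For $0<\alpha\le1$, $|J|\le2$ and $k\le6$,
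\begin{multline}\label{eq:derivatives}
 |D^kF_J(x)[a_1,\dots,a_k]|\\
 \le C\Psi\sum_\pi\prod_{\{l\}\in\pi}\bigl\{(a_l^\top Ma_l)^{1/2}+t|a_l^\top\Pi x|\bigr\}
 \prod_{\{l,m\}\in\pi}\bigl\{t|a_l^\top\Pi a_m|+|a_l^\top Ra_m|\bigr\},
\end{multline}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$ into singletons and pairs.
\end{lemma}

\begin{proof}
Absorb the shift $(I-\Pi)y$ into the density of $\sqrt\alpha\,G$, and expand the square in the shift $\Pi y$. This gives
\[
 F_J(x+y)=\E\bigl[\Phi_t(x+W_J)\exp\{y^\top\xi+y^\top By/2\}\bigr],
\]
with $\xi=\ii t\Pi(x+W_J)+\sqrt\alpha\,RG$ and $B=\ii t\Pi-R$. Differentiating at $y=0$ produces a factor $a_l^\top\xi$ for each singleton and $a_l^\top Ba_m$ for each pair.

Write $\xi=\ii t\Pi x+\xi_1+\dots+\xi_9$, where $\xi_b$ collects the summands with indices in the $b$th block, and expand the product over the singletons. A monomial involves at most six blocks, and $J$ meets at most two. Some block is therefore left over. Integrating first over the variables of that block replaces $\Phi_t(x+W_J)$ by a quantity of modulus at most $\Psi$.

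By H\"older's inequality it remains to show that $\|a^\top\xi_b\|_{L^6}^2\le Ca^\top Ma$. The Gaussian part of $a^\top\xi_b$ has second absolute moment at most $a^\top(\alpha t^2\Sigma\Pi+R)a$. For the other part, put $u=t\Pi a$. From $\|Y_i\|^2\le4/t$ and (\ref{A1}),
\[
 \sum_i\E(u^\top Y_i)^6\le\frac{C\|u\|^2}t\sum_i(u^\top\Sigma_iu)^2\le\frac{C\|u\|^4}{tn}\,u^\top\Sigma u .
\]
By \eqref{eq:rosenthal}, the squared $L^6$ norm of this part is at most $C\{u^\top\Sigma u+(tn)^{-1/2}\|u\|^2\}\le Ca^\top Ma$.
\end{proof}

We use \eqref{eq:derivatives} only for $\|x\|\le4/\sqrt t$. In that range,
\begin{equation}\label{eq:crude}
 \text{each factor is at most }C\prod_l\bigl(\alpha^{-1/4}\sqrt t\,\|a_l\|\bigr),
\end{equation}
where $l$ runs over the one or two directions that the factor contains. In particular,
\begin{equation}\label{eq:D4}
 |D^4F_J(x)[a_1,\dots,a_4]|\le C\Psi\alpha^{-1}t^2\|a_1\|\cdots\|a_4\| .
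\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
\emph{Step 1. The interpolation.}
The function $\phi(\alpha)=F_\varnothing(0)$ runs from $\phi(0)=\E\Phi_t(\sum Y_i)$ to $\phi(1)=\widetilde{\mathfrak f}(t)$. By Taylor's formula at $\alpha=1$,
\begin{equation}\label{eq:taylor}
 \phi(0)-\phi(1)=-\phi'(1)+\int_0^1\alpha\,\phi''(\alpha)\,d\alpha .
\end{equation}
On smooth functions with polynomially bounded derivatives, consider the commuting operators
\[
 \mathcal A_ih=\E h(\cdot+Y_i)-h,\qquad \mathcal G_ih=\tfrac12\tr(\Sigma_iD^2h),\qquad
 \mathcal T_i=1+(1-\alpha)\mathcal A_i .
\]
Convolution with the law of $V_i$ is $e^{\alpha\mathcal G_i}\mathcal T_i$. Its first two derivatives in $\alpha$ are $e^{\alpha\mathcal G_i}\mathcal D_i$ and $e^{\alpha\mathcal G_i}\mathcal E_i$, where
\[
 \mathcal D_i=\mathcal G_i-\mathcal A_i+(1-\alpha)\mathcal G_i\mathcal A_i,\qquad
 \mathcal E_i=\mathcal G_i^2\mathcal T_i-2\mathcal G_i\mathcal A_i .
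\]
Consequently,
\[
 \phi'=\sum_i\mathcal D_iF_{\{i\}}(0),\qquad
 \phi''=\sum_i\mathcal E_iF_{\{i\}}(0)+\sum_{i\ne j}\mathcal D_i\mathcal D_jF_{\{i,j\}}(0).
\]
Let $(Y_i')$ and $(Y_i'')$ be independent copies of $(Y_i)$. Since $\E Y_i=0$, Taylor's formula gives
\begin{equation}\label{eq:Di}
 \mathcal D_ih(x)=\frac12\,\E\int_0^1\Bigl\{(1-\alpha)D^3h(x+sY_i)[Y_i,Y_i',Y_i']
 -(1-s)^2D^3h(x+sY_i)[Y_i,Y_i,Y_i]\Bigr\}ds .
\end{equation}
In the same way, $\mathcal E_ih(0)$ is a bounded combination of averages of $D^4h(sY_i)$, $0\le s\le1$, taken in directions from $\{Y_i,Y_i',Y_i''\}$.

\emph{Step 2. Terms with one index.}
At $\alpha=1$ the function $F_{\{i\}}=\E\Phi_t(\cdot+G)$ is even, so its third derivative vanishes at zero. Hence \eqref{eq:Di} is also controlled by fourth derivatives. By \eqref{eq:D4} and \eqref{eq:fourth},
\begin{equation}\label{eq:single}
 |\phi'(1)|\le C\Psi\,\frac{r^2t^2}n,\qquad
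 \sum_i|\mathcal E_iF_{\{i\}}(0)|\le C\Psi\,\frac{r^2t^2}{\alpha n}.
\end{equation}

\emph{Step 3. Terms with two indices.}
By \eqref{eq:Di}, these involve $D^6F_{\{i,j\}}(sY_i+s'Y_j)$ in three directions $a\in\{Y_i,Y_i'\}$ and three directions $b\in\{Y_j,Y_j'\}$. With maxima over these choices, put
\[
 \rho_i=\sqrt t\max\|a\|,\qquad \lambda_i=\max(a^\top Ma)^{1/2}+\rho_i^2,\qquad
 \chi_{ij}=t\max|a^\top\Pi b| .
\]
Then $\rho_i\le2$, $\lambda_i\le C\alpha^{-1/4}$ and $\chi_{ij}\le4$.

Because three is odd, every partition in \eqref{eq:derivatives} contains either a pair joining an $a$ to a $b$, or one singleton of each kind. Such a pair contributes at most $\chi_{ij}+\lambda_i\lambda_j$, since $R\preceq M$. Two such singletons contribute at most $(\lambda_i+\chi_{ij})(\lambda_j+\chi_{ij})$. Both quantities are at most $C(\lambda_i\lambda_j+\alpha^{-1/4}\chi_{ij})$. Applying \eqref{eq:crude} to the other four directions gives
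\[
 |\mathcal D_i\mathcal D_jF_{\{i,j\}}(0)|\le C\Psi\alpha^{-1}\,\E\bigl[(\lambda_i\lambda_j+\alpha^{-1/4}\chi_{ij})\rho_i^2\rho_j^2\bigr].
\]
Put $m(\alpha)=\sum_j\min(t^2s_j^2,1/\alpha)$. From \eqref{eq:fourth} and the definitions of $M$ and $\Pi$,
\[
 \sum_i\E\rho_i^4\le\frac{Cr^2t^2}n,\qquad
 \sum_i\E\lambda_i^2\le C\Bigl\{m(\alpha)+\frac{rt^{3/2}}{\sqrt n}+\frac{r^2t^2}n\Bigr\},\qquad
 \sum_{i\ne j}\E\chi_{ij}^2\le4m(\alpha).
\]
Apply Cauchy--Schwarz to the sum and the expectation together. Using independence for $i\ne j$ and $\alpha^{-1/4}m^{1/2}\le\alpha^{-1/2}+m$, we get
\begin{equation}\label{eq:double}
 \sum_{i\ne j}|\mathcal D_i\mathcal D_jF_{\{i,j\}}(0)|
 \le C\Psi\,\frac{r^2t^2}{\alpha n}\Bigl\{\alpha^{-1/2}+m(\alpha)+\frac{rt^{3/2}}{\sqrt n}+\frac{r^2t^2}n\Bigr\}.
\end{equation}

\emph{Step 4. Integration in $\alpha$.}
The weight $\alpha$ in \eqref{eq:taylor} cancels the factor $1/\alpha$ in \eqref{eq:single} and \eqref{eq:double}. Moreover $\int_0^1m(\alpha)\,d\alpha\le2\mathcal L(t)$, because $\min(y,1/\alpha)\le2y/(1+\alpha y)$. Adding the error from Lemma~\ref{lem:truncation}, we obtain
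\begin{equation}\label{eq:refined}
 |\mathfrak f(t)-\widetilde{\mathfrak f}(t)|\le C\,\frac{r^2t^2}n\,\{H(t)+\Psi(t)\Gamma(t)\}.
\end{equation}
Since $\Psi\le CH$ and $\Gamma\ge1$, the proposition follows.
\end{proof}

\section{Random cross frames}\label{app:frames}

We first construct the blocks of Proposition~\ref{prop:blocks}. Assign the indices independently and uniformly to $18$ classes, and let $Q_l$ be the sum of the $\Sigma_i$ over the $l$th class. By (\ref{A1}),
\[
 \E\sum_l\|18Q_l-\Sigma\|_{\HS}^2=18\cdot17\sum_i\tr(\Sigma_i^2)\le18^2C_1r/n .
\]
We may therefore fix an assignment with
\begin{equation}\label{eq:partition}
 \|18Q_l-\Sigma\|_{\HS}\le\delta:=18\sqrt{C_1r/n},\qquad l=1,\dots,18 .
\end{equation}
The number $\delta$ is as small as we wish if $N_0$ is large. Grouping the classes in pairs gives the nine blocks.

Fix an admissible array and a block $\mathcal I=I\cup I'$. Let $W,W'$ be the sums of the $V_i$ over $I,I'$, and let $Q,Q'$ be their covariances. A tilde denotes the difference between a vector and an independent copy of it, and $\varphi_W$ denotes the characteristic function of $W$. Define
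\[
 \zeta=\sqrt n\,\widetilde V_\iota\mathbf 1\{\iota\in I\},
\]
where $\iota$ is independent and uniform on $\{1,\dots,n\}$, and define $\zeta'$ from $I'$ in the same way. Let $Z,Z'$ be independent $p\times d$ matrices whose columns are independent copies of $\zeta$ and $\zeta'$, respectively.

\begin{lemma}\label{lem:frames}
There are constants $c_0,c,C>0$ such that, with probability at least $2c_0$, all singular values of $A=v^{-1/2}Z'^\top Z$ lie in $[c,C]$.
\end{lemma}

\begin{proof}
Let $e_d(T)$ be the $d$th elementary symmetric function of the eigenvalues of $T$. If a matrix $Y$ has $d$ i.i.d.\ columns with second-moment matrix $T$, the Cauchy--Binet formula gives $\E\det(Y^\top Y)=d!\,e_d(T)$. The second-moment matrices of $\zeta,\zeta'$ are $2Q,2Q'$. Applying the formula first to $Z'^\top Z$ given $Z'$, and then to $(2Q)^{1/2}Z'$, we find
\[
 \E(\det A)^2=(d!)^2(4/v)^d\,e_d(Q^{1/2}Q'Q^{1/2}).
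\]
By \eqref{eq:partition}, the eigenvalues of $18^2Q^{1/2}Q'Q^{1/2}$ lie in $[0,1+3\delta]$ and have sum at least $(1-3\delta)v$. After any $d-1$ of them are removed, the sum is still at least $v-(d-1)-6\delta v\ge cv$, by \eqref{eq:d}. Summing over ordered $d$-tuples of distinct indices gives $d!\,e_d(18^2Q^{1/2}Q'Q^{1/2})\ge(cv)^d$. Hence $\E(\det A)^2\ge c$.

For $i\ne j$, admissibility and (\ref{A1}) give
\[
 \E(\widetilde V_i^\top\widetilde V_j)^4\le C\,\E(\widetilde V_j^\top\Sigma_i\widetilde V_j)^2\le C\{\tr(\Sigma_i\Sigma_j)\}^2\le Cv^2/n^4 .
\]
So the entries of $A$ have bounded fourth moments. In each term of the determinant the $d$ entries are independent, whence $\E(\det A)^4\le C$. The Paley--Zygmund inequality now gives $|\det A|\ge c$ with probability at least $c$. By Markov's inequality, the event $\|A\|>C$ has at most half that probability if $C$ is large. These two bounds control all singular values.
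\end{proof}

We call $A$ \emph{good} if it satisfies the conclusion of the lemma.

\section{The arithmetic integral}\label{app:arith}

For a lattice $\Lambda\subset\R^d\times\R^d$, a real number $u$ and $a,b>0$, put
\[
 N(u;a,b)=\#\{(x,y)\in\Lambda:\ \|y-ux\|\le a,\ \|x\|\le b\}\ge1 .
\]
A translate of the body with radii $a/2,b/2$ contains at most $N(u;a,b)$ lattice points, as one sees by taking differences. Covering a larger body by such translates gives
\begin{equation}\label{eq:doubling}
 N(u;\lambda a,\mu b)\le C_d(\lambda\mu)^dN(u;a,b),\qquad \lambda,\mu\ge1 .
\end{equation}

\subsection{A mean value estimate for lattice points}

\begin{lemma}\label{lem:mean}
Let $d\ge5$. For every lattice $\Lambda$ and every $R\ge1$,
\[
 \int_0^1N(u;R^{-1},R)^{1/2}\,du\le C_d\,R^{d/2-2}N(0;1,1)^{1/2}.
\]
\end{lemma}

\begin{proof}
In this proof constants depend only on $d$.

\emph{Step 1. Two frequencies.}
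Suppose that $\gamma\le|u-u'|\le2\gamma$ and $a\le\gamma b$. We claim that
\begin{equation}\label{eq:product}
 N(u;a,b)\,N(u';a,b)\le C\,N(u;a,a/\gamma)\,N(u;\gamma b,b).
\end{equation}
Take points $w,w'$ counted by the two factors on the left. Their sum is counted by $N(u;4\gamma b,2b)$. If two such pairs have the same sum, then $w_1-w_2=w_2'-w_1'=(x,y)$ satisfies both $\|y-ux\|\le2a$ and $\|y-u'x\|\le2a$, so $\|x\|\le4a/\gamma$. Each sum thus arises at most $N(u;2a,4a/\gamma)$ times. Now \eqref{eq:doubling} proves the claim.

\emph{Step 2. A recursion.}
Put $\kappa=d/4>1$. For integers $m\ge0$ and $h$, define
\[
 F_{m,h}(u)=2^{-\kappa h}\Bigl\{\frac{N(u;2^{(h-m)/2},2^{(h+m)/2})}{N(0;1,1)}\Bigr\}^{1/2},\qquad 0\le u\le1 .
\]
Since $N(u;1,1)\le N(0;2,1)$, inequality \eqref{eq:doubling} gives
\begin{equation}\label{eq:trivial}
 F_{m,h}(u)\le C\,2^{\kappa\max(m,|h|)} .
\end{equation}
For $0\le j\le m$ and $s=m-j$, inequality \eqref{eq:product} becomes
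\begin{equation}\label{eq:productF}
 F_{m,h}(u)F_{m,h}(u')\le C\,F_{j,h-s}(u)F_{j,h+s}(u),\qquad 2^{-j}\le|u-u'|\le2^{1-j}.
\end{equation}
Let $J(m,h)$ be the supremum of $\sum_uF_{m,h}(u)$ over all $2^{-m}$-separated subsets of $[0,1]$.

Fix integers $S,T\ge1$. A $2^{-m}$-separated set splits into $2^S$ sets that are $2^{S-m}$-separated. List the points of one of these in decreasing order of $F_{m,h}$. Let $\gamma(u)$ be the distance from $u$ to the nearest earlier point, with $\gamma(u)=\infty$ for the first point. For any $\gamma>0$, the points with $\gamma(u)\ge\gamma$ are $\gamma$-separated.

In particular, at most $2^T+1$ points have $\gamma(u)\ge2^{-T}$, and for these we use \eqref{eq:trivial}. Every other point has $2^{-j}\le\gamma(u)<2^{1-j}$ for some $j$ with $T<j\le m-S$. If $u'$ is its nearest earlier point, then $F_{m,h}(u)^2\le F_{m,h}(u)F_{m,h}(u')$, and \eqref{eq:productF} applies. The points with a given $j$ are $2^{-j}$-separated, so Cauchy--Schwarz yields
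\begin{equation}\label{eq:recursion}
 J(m,h)\le C2^S\Bigl\{2^T2^{\kappa\max(m,|h|)}+\sum_{T<j\le m-S}\sqrt{J(j,h-s)J(j,h+s)}\Bigr\},\qquad s=m-j .
\end{equation}

\emph{Step 3. Solving the recursion.}
Choose $0<\varepsilon<1/\kappa$ so small that $\sigma:=(1-\varepsilon\kappa)(\kappa-\varepsilon)>1$, and put
\[
 w(m,h)=\max_{|q|\le\kappa}\{\kappa m+qh-\varepsilon q^2m\}.
\]
Then $w(m,0)=\kappa m$. The choices $q=0$ and $q=\pm\kappa$ show that $w(m,h)\ge\kappa\max(m,|h|)$.

Write the maximizers for $w(j,h+s)$ and $w(j,h-s)$ as $q+e$ and $q-e$, so that $|q|+|e|\le\kappa$. Using $q^2\le\kappa(\kappa-|e|)$, we obtain
\begin{align*}
 \tfrac12\{w(j,h+s)+w(j,h-s)\}&=\kappa j+qh+es-\varepsilon(q^2+e^2)j\\
 &\le w(m,h)-(1-\varepsilon\kappa)(\kappa-|e|)s-\varepsilon e^2j\\
 &\le w(m,h)-\min(\sigma s,\varepsilon^3j).
\end{align*}
The last line follows by treating $|e|\le\varepsilon$ and $|e|>\varepsilon$ separately.

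Suppose that $J(j,\cdot)\le C_*2^{w(j,\cdot)}$ for all $j<m$. Then \eqref{eq:recursion} and the summation of two geometric series give
\[
 2^{-w(m,h)}J(m,h)\le C2^{S+T}+C_*\,C\bigl(2^{-(\sigma-1)S}+2^{S-\varepsilon^3T}\bigr).
\]
Choose $S$, and then $T$, so that the coefficient of $C_*$ is at most $1/2$, and take $C_*=2C2^{S+T}$. The right side is then at most $C_*$. By induction, $J(m,h)\le C_*2^{w(m,h)}$ for all $m$ and $h$; for $m=0$ the sum in \eqref{eq:recursion} is empty.

Averaging over the translates of a grid of mesh $2^{-m}$ gives
\[
 \int_0^1F_{m,0}(u)\,du\le2^{-m}J(m,0)\le C_*2^{(\kappa-1)m}.
\]
This is the assertion for $R^2=2^m$, and \eqref{eq:doubling} extends it to all $R\ge1$.
\end{proof}

\subsection{Reduction of a block to a lattice count}

We keep the notation of Appendix~\ref{app:frames}. For a good matrix $A$, let $N_A$ be the counting function of the lattice $A\Z^d\times2\pi\Z^d$, and put
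\[
 \vartheta_A(u)=\bigl\{n^{-d/2}N_A(u;n^{-1/2},n^{1/2})\bigr\}^{1/2}.
\]

\begin{lemma}\label{lem:reduction}
There is a probability measure $\nu$ on good matrices such that, for all $t\ge0$,
\[
 \psi(t)\le C\int\vartheta_A(t\sqrt v/n)\,\nu(dA).
\]
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz in $W$ and expand the square of the expectation over $W'$. The phase becomes linear in $W$, which gives, uniformly in the shift $z$,
\begin{equation}\label{eq:weyl}
 \psi(t)^2\le\E\,|\varphi_W(t\widetilde W')| .
\end{equation}
Since $y\le e^{y-1}$, for every $x\in\R^p$ we have
\[
 |\varphi_W(x)|^{1/2}\le\exp\Bigl\{-\frac14\sum_{i\in I}\bigl(1-|\varphi_{V_i}(x)|^2\bigr)\Bigr\}
 =\exp\Bigl\{-\frac n4\,\E\Bigl(1-\cos\frac{\zeta^\top x}{\sqrt n}\Bigr)\Bigr\}.
\]
Let $\Omega$ be any event determined by $Z$ with $\Pp(\Omega)\ge c_0$, and put $c_1=c_0/(\pi^2d)$. Average over the $d$ columns of $Z$ and use $1-\cos y\ge2\pi^{-2}\dist(y,2\pi\Z)^2$. This gives
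\[
 \frac n4\,\E\Bigl(1-\cos\frac{\zeta^\top x}{\sqrt n}\Bigr)\ge\frac{c_1n}2\,
 \E\bigl[\dist(Z^\top x/\sqrt n,\,2\pi\Z^d)^2\bigm|\Omega\bigr].
\]
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
 |\varphi_W(x)|^{1/2}\le\E\bigl[g(Z^\top x/\sqrt n)^{1/2}\bigm|\Omega\bigr],\qquad
 g(y)=\sum_{l\in2\pi\Z^d}e^{-c_1n\|y-l\|^2}.
\end{equation}
The same inequality holds for $W'$ and $Z'$. Poisson summation gives
\[
 g(y)=\sum_{k\in\Z^d}\omega_ke^{\ii k^\top y},\qquad \omega_k=(4\pi c_1n)^{-d/2}e^{-\|k\|^2/(4c_1n)}>0 .
\]

Take $\Omega=\{\Pp(A\text{ is good}\mid Z)\ge c_0\}$, which has probability at least $c_0$ by Lemma~\ref{lem:frames}. Insert \eqref{eq:jensen} into \eqref{eq:weyl} and apply Minkowski's integral inequality in $L^2$ of the law of $\widetilde W'$. The Fourier expansion of $g$ then gives
\[
 \psi(t)\le\E\Bigl[\Bigl\{\sum_k\omega_k|\varphi_{W'}(tZk/\sqrt n)|^2\Bigr\}^{1/2}\Bigm|\Omega\Bigr].
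\]
Fix $Z$ in $\Omega$. Use $|\varphi_{W'}|\le|\varphi_{W'}|^{1/2}$ and apply \eqref{eq:jensen} to $W'$, conditioning $Z'$ on the event that $A$ is good. Minkowski's inequality in $\ell^2(\omega)$ yields
\[
 \psi(t)\le\int\Bigl\{\sum_k\omega_k\,g(uAk)\Bigr\}^{1/2}\nu(dA),\qquad u=t\sqrt v/n,
\]
where $\nu$ is the law of $A$ under the two successive conditionings. It does not depend on $t$.

Finally, since $\|A\|\le C$, the sum in braces is at most
\[
 Cn^{-d/2}\sum_{(x,y)\in A\Z^d\times2\pi\Z^d}e^{-c(\|x\|^2/n+n\|y-ux\|^2)}
 \le Cn^{-d/2}\sum_{j\ge1}e^{-c(j-1)^2}N_A(u;jn^{-1/2},jn^{1/2}).
\]
By \eqref{eq:doubling}, this is at most $C\vartheta_A(u)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Let $A$ be good, $R\ge1$ and $0\le u\le1/R$. A point $(x,y)$ counted by $N_A(u;R^{-1},R)$ has $\|y\|\le2<2\pi$. Hence $y=0$ and $\|x\|\le\min\{R,1/(uR)\}$. This radius is at least one, and $A\Z^d$ is $c$-separated, so
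\begin{equation}\label{eq:pointwise}
 N_A(u;R^{-1},R)\le CR^d(1+uR^2)^{-d}.
\end{equation}
With $R=\sqrt n$, Lemma~\ref{lem:reduction} now gives $\psi(t)\le CH(t)$ for $0\le t\le\tau$.

The interval $\tau\le t\le U$ corresponds to $n^{-1/2}\le u\le1$. It is covered by the intervals $[1/(2R),1/R]$ with $R\le\sqrt n$ a power of two. Cover each of these by at most $R$ intervals $[u_0,u_0+R^{-2}]$ with $u_0\in[1/(2R),1/R]$. The counting function $N'$ of the lattice
\[
 \bigl\{\bigl(x/R,\,R(y-u_0x)\bigr):(x,y)\in A\Z^d\times2\pi\Z^d\bigr\}
\]
satisfies
\[
 N'(s;Rn^{-1/2},n^{1/2}/R)=N_A(u_0+sR^{-2};n^{-1/2},n^{1/2}).
\]
Moreover, $N'(0;1,1)=N_A(u_0;R^{-1},R)\le C$ by \eqref{eq:pointwise}. Lemma~\ref{lem:mean}, with $\sqrt n/R$ in place of $R$, gives
\[
 \int_{1/(2R)}^{1/R}\vartheta_A(u)\,\frac{du}u\le2R\cdot R\cdot R^{-2}\cdot Cn^{-d/4}\Bigl(\frac{\sqrt n}R\Bigr)^{d/2-2}
 \le\frac Cn\,R^{2-d/2}.
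\]
Since $d\ge5$, the sum over $R$ is at most $C/n$. Integrating with respect to $\nu$ and using Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\end{document}
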